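\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Ground state energy of the low density Hubbard model.\\
An upper bound by removal of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Giuliani's upper bound on the ground state energy of
the dilute three-dimensional Hubbard model, for every repulsion
$0\le U\le\infty$. The trial state is obtained from the free Fermi sea by
randomly removing nearby pairs of opposite spin. It is normalized by
construction, and its energy is controlled by the one- and two-point densities
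of the free gas. The relative error improves from $(\rho^{1/3}a)^{2/9}$ to
$(\rho^{1/3}a)^{2/3}$, where $\rho$ is the density and $a$ the scattering
length.
\end{abstract}

\section{Introduction}

To leading order, the interaction energy of a dilute quantum gas depends on
the potential only through its scattering length $a$. For bosons this was
established by Dyson [D] and by Lieb and Yngvason [LY]. For spin $\frac12$
fermions in the continuum, Lieb, Seiringer and Solovej [LSS] proved that the
ground state energy density is, in units where $\hbar=2m=1$,
\begin{equation}\label{continuum}
\tfrac35(6\pi^2)^{2/3}\big(\rho_\up^{5/3}+\rho_\dn^{5/3}\big)
+8\pi a\rho_\up\rho_\dn+o(a\rho^2),\qquad \rho=\rho_\up+\rho_\dn .
\end{equation}
Giuliani [G] proved the corresponding upper bound for the Hubbard model, and
Seiringer and Yin [SY] proved a matching lower bound.

The upper bounds of [LSS] and [G] multiply the Fermi sea by a Jastrow factor
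$\prod_{i,j}f(x_i-y_j)$. The difficulty is to control the norm of the product.
To this end the particles are confined to small Dirichlet boxes, further
Jastrow factors keep equal spins apart, and the inverse of a Gram matrix
depending on the configuration is estimated. In [G], weak coupling needs a
separate argument.

Later work in the continuum reached greater precision by more elaborate
methods. Lauritsen [La] handles the norm by a convergent cluster expansion.
Approximate Bogoliubov transformations [FGHP, Gia] apply to sufficiently regular
potentials, and have led to the next term in \eqref{continuum} [GHNS]. The recent
two-dimensional bound [HSS] combines such a transformation with a Jastrow
factor, whose norm again calls for small boxes.

In this note we prove Giuliani's theorem without estimating the norm of a
Jastrow state. Given the positions in the Fermi sea, we mark each pair of
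opposite spins with probability $1-f(x_i-y_j)^2$, and we discard every particle
that belongs to a marked pair. The Jastrow state is the outcome in which nothing
is marked. We keep \emph{all} the outcomes, so that the total weight is one.
When the kinetic energy of a given particle is summed over the outcomes, the
factors that do not involve that particle add up to one exactly. What is left is
a one-body computation in the free gas. The price is a small loss of particles,
which we offset by starting at a slightly higher density.

\medskip\noindent
\textbf{Remark.} Several ingredients are borrowed. Correlating pairs by a
truncated scattering solution is standard [J, D, LSS, G]. Deleting both members
of each close pair is Mat\'ern's first construction of a hard-core point process
[M]. Quadratic partitions of unity, followed by tracing out the unwanted
particles, are the basis of geometric localization in many-body theory; see
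[Lw]. That two-body losses can imitate a strong repulsion is known in the physics
of cold gases [Sya]. We are not aware of an earlier use of the resulting
inequality, Lemma 1 below, for the energy of a dilute gas.

\medskip
The rest of this section defines the model and states the results. Section 2
contains the proof, apart from a short two-body computation given in the
Appendix. Beyond elementary facts on free fermions, the only result we quote is
the $1/|x|$ decay of the lattice Green function.

\subsection{The model}

We take the lattice spacing as the unit of length. Let
$\Lambda=\{1,\dots,L\}^3$ and $V=L^3$. For $N$ particles of spin up at
$X=(x_1,\dots,x_N)$ and $M$ particles of spin down at $Y=(y_1,\dots,y_M)$, set
\begin{equation}\label{H}
H=-\sum_{i}\Delta_{x_i}-\sum_{j}\Delta_{y_j}+Uv_{XY},\qquad
v_{XY}=\sum_{i,j}\delta_{x_i,y_j},
\end{equation}
where $\Delta u(x)=\sum_{|x'-x|=1}(u(x')-u(x))$ and $0\le U\le\infty$. Wave
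functions are antisymmetric in $X$, antisymmetric in $Y$, and zero outside
$\Lambda$. If $U=\infty$, the quadratic form is restricted to functions that
vanish where $v_{XY}\ne0$, and we use the convention $\infty\cdot0=0$. The
ground state energy is denoted by $E_0(N,M,\Lambda)$. We write
$\nabla_eu(x)=u(x+e)-u(x)$ for each of the three coordinate vectors $e$, and
$\|\nabla u\|^2=\sum_{x,e}|\nabla_eu(x)|^2$. The letters $C,c$ denote positive
universal constants.

The dispersion relation is $\omega(k)=2\sum_{l=1}^3(1-\cos k_l)$. Let
$\mu(\tau)$ be the Fermi energy at filling $\tau\in[0,1]$, so that
$\{\omega\le\mu(\tau)\}$ occupies a fraction $\tau$ of $[-\pi,\pi]^3$. The
ground state energy density at $U=0$ is
\begin{equation}\label{free}
e_0(\rho_\up,\rho_\dn)=\int_0^{\rho_\up}\mu(\tau)\,d\tau
+\int_0^{\rho_\dn}\mu(\tau)\,d\tau,
\qquad\text{and}\qquad \mu(\tau)\le3\pi^2\tau^{2/3}.
\end{equation}
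The inequality holds because $\omega(k)\le|k|^2$ and the cube
$|k_l|\le\pi\tau^{1/3}$ occupies a fraction $\tau$.

The lattice Green function, the scattering length and the zero energy
scattering solution are, as in [G],
\begin{equation}\label{scat}
g(x)=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\frac{e^{ik\cdot x}}{\omega(k)},
\qquad 8\pi a=\frac U{1+\gamma U},\qquad \varphi=1-4\pi a\,g,
\end{equation}
where $\gamma=g(0)/2$. For $U=\infty$ this means $8\pi a=1/\gamma$.

\subsection{Main results}

\begin{theorem}
There are constants $c,C>0$ with the following property. Let
$0\le U\le\infty$, $\rho_\up,\rho_\dn\in[0,1]$ and $\rho=\rho_\up+\rho_\dn$, and
assume $\rho a^3\le c$. If $L\to\infty$ with $N/V\to\rho_\up$ and
$M/V\to\rho_\dn$, then
\begin{equation}\label{main}
\limsup_{L\to\infty}\frac{E_0(N,M,\Lambda)}V\le
e_0(\rho_\up,\rho_\dn)+8\pi a\rho_\up\rho_\dn+Ca\rho^2(\rho^{1/3}a)^{2/3}.
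\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}

\noindent
1) Theorem 1 of [G] is this bound with exponent $2/9$ instead of $2/3$. As
there, only $\rho a^3$ is assumed small. Both infinite repulsion and weak
repulsion at arbitrary filling are included.

\noindent
2) On a lattice of spacing $r_0$, the Hamiltonian is $r_0^{-2}$ times \eqref{H}
with coupling $Ur_0^2$. Every term of \eqref{main} scales as $r_0^{-5}$ and
$\rho a^3$ is invariant, so the theorem holds for all $r_0$ with the same
constants.

\noindent
3) We do not expect $2/3$ to be optimal. In the continuum the exponent $1$ is
known for smooth potentials [Gia], and every exponent below $1$ is known for
hard cores [La].

\medskip
As observed in [G], the theorem bounds the total spin $S$ of a ground state at
fixed total particle number $N_{\rm tot}$. Let $N_{\rm tot}/V\to\rho>0$, with
$\rho$ small, and let $\zeta$ be a limit point of $2S/N_{\rm tot}$. A multiplet
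of spin $S$ contains a state with $N-M=2S$. Dropping the interaction in that
state, and applying Theorem 1 at equal densities, gives
\[
e_0\big(\tfrac\rho2(1+\zeta),\tfrac\rho2(1-\zeta)\big)
-e_0\big(\tfrac\rho2,\tfrac\rho2\big)\le Ca\rho^2 .
\]
The density of states of $\omega$ at a small energy $\mu$ is at most
$C\mu^{1/2}$, as one sees in the variables $p_l=2\sin(k_l/2)$. Hence
$\mu'\ge c\rho^{-1/3}$ on $(0,\rho]$, and the left side is at least
$c\rho^{5/3}\zeta^2$. We recover the following result of [G].

\begin{corollary}
For small $\rho>0$ and all $0\le U\le\infty$,
$\ \limsup_{L\to\infty}2S/N_{\rm tot}\le C(\rho^{1/3}a)^{1/2}$.
\end{corollary}

\section{The upper bound}

We may assume $a>0$ and $\rho>0$; in the remaining cases the free ground state
already has the required energy (if $\rho=0$ one may use any configuration
without double occupancy). Let $E(N,M)$ be the ground state energy on the torus
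$(\Z/L\Z)^3$. Closing $\Lambda$ into a torus adds hopping across $3L^2$ bonds.
For fermions, the hopping term of one bond and one spin has norm at most one, so
\begin{equation}\label{bc}
E_0(N,M,\Lambda)\le E(N,M)+6L^2 .
\end{equation}
From now on we work on the torus.

Fix an even function $f:\Z^3\to[0,1]$ that equals $1$ outside a finite set, with
$f(0)=0$ if $U=\infty$. For large $L$ we regard it as a function on the torus.
Put $q=1-f^2$. Only three numbers attached to $f$ will matter:
\begin{equation}\label{three}
\cE(f)=2\|\nabla f\|^2+Uf(0)^2,\qquad b=\sum_xq(x),\qquad
s=\#\{x:f(x)\ne1\}.
\end{equation}
Note that $b\le s$.

We start with a surplus of $K\ge0$ particles of each spin. Let $n=N+K$ and
$m=M+K$, and let $\Phi(X,Y)$ be a normalized function of $n+m$ variables,
antisymmetric in $X$ and in $Y$. It need not vanish at $x_i=y_j$, even if
$U=\infty$. For each set $G\subset\{1,\dots,n\}\times\{1,\dots,m\}$ of
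\emph{marked pairs}, define
\begin{equation}\label{w}
w_G(X,Y)=\prod_{(i,j)\in G}\sqrt{q(x_i-y_j)}\prod_{(i,j)\notin G}f(x_i-y_j).
\end{equation}
Since $q+f^2=1$, we have
\begin{equation}\label{unity}
\sum_Gw_G^2=\prod_{i,j}\big(q(x_i-y_j)+f(x_i-y_j)^2\big)=1 .
\end{equation}
Thus $P(G)=\|w_G\Phi\|^2$ is a probability distribution. To sample it, draw
$(X,Y)$ from $|\Phi|^2$ and then mark each pair $(i,j)$ independently with
probability $q(x_i-y_j)$. Finally, set
\[
h_Y(x)=\prod_{j=1}^mf(x-y_j),\qquad h_X(y)=\prod_{i=1}^nf(y-x_i).
\]

\begin{lemma}
We have $P(|G|\le K)\,E(N,M)\le W$, where
\begin{equation}\label{W}
W=\sum_{i=1}^n\big\|\nabla_{x_i}\big(h_Y(x_i)\Phi\big)\big\|^2
+\sum_{j=1}^m\big\|\nabla_{y_j}\big(h_X(y_j)\Phi\big)\big\|^2
+Uf(0)^2\av{\Phi,v_{XY}\Phi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_G$ and $J_G$ be the sets of up and down labels that occur in no marked
pair. These are the surviving particles. Their energy in $\Psi_G=w_G\Phi$ is
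\[
Q_G=\sum_{i\in I_G}\|\nabla_{x_i}\Psi_G\|^2
+\sum_{j\in J_G}\|\nabla_{y_j}\Psi_G\|^2
+U\sum_{i\in I_G,\,j\in J_G}\|\delta_{x_i,y_j}\Psi_G\|^2\ \ge0 .
\]
A surviving coordinate $x_i$ enters $w_G$ only through the factor $h_Y(x_i)$,
and a surviving $y_j$ only through $h_X(y_j)$. Hence $\Psi_G$ is antisymmetric
in the surviving coordinates of each spin. If $U=\infty$, it also vanishes when
two survivors of opposite spin coincide.

If $|G|\le K$, we can select $N$ labels in $I_G$ and $M$ labels in $J_G$. Fix
all other coordinates, apply the variational principle in the selected ones, and
sum over the fixed coordinates. As every term of $Q_G$ is nonnegative, this
gives $Q_G\ge E(N,M)\|\Psi_G\|^2$. Therefore
\[
P(|G|\le K)\,E(N,M)\le\sum_GQ_G .
\]

To compute the last sum, fix $i$. If $i\in I_G$, write $w_G=h_Y(x_i)\,w'_G$,
where $w_G'$ is the product \eqref{w} restricted to the pairs $(i',j)$ with
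$i'\ne i$. The function $w'_G$ does not depend on $x_i$, and
$\sum_{G:\,i\in I_G}(w'_G)^2=1$ as in \eqref{unity}. It follows that
\[
\sum_{G:\,i\in I_G}\|\nabla_{x_i}\Psi_G\|^2
=\sum_{G:\,i\in I_G}\big\|w'_G\,\nabla_{x_i}\big(h_Y(x_i)\Phi\big)\big\|^2
=\big\|\nabla_{x_i}\big(h_Y(x_i)\Phi\big)\big\|^2 .
\]
The same holds for each $y_j$. For the interaction, the same factorization gives
\[
\delta_{x_i,y_j}\sum_{G:\,i\in I_G,\,j\in J_G}w_G^2
\le\delta_{x_i,y_j}\,h_Y(x_i)^2\le\delta_{x_i,y_j}\,f(0)^2 .
\]
Summing over the labels, we obtain $\sum_GQ_G\le W$.
\end{proof}

We now take $\Phi=D_n(X)D_m(Y)$, where $D_n$ is the normalized Slater
determinant of $n$ plane waves $u_k(x)=V^{-1/2}e^{ik\cdot x}$ of lowest energy.
Let $T_n$ be its kinetic energy, and put $\sigma_\up=n/V$, $\sigma_\dn=m/V$.
Write $\av{\cdot}$ for the average with respect to $|\Phi|^2$, and
$\nu_{x\alpha}\in\{0,1\}$ for the number of particles of spin $\alpha$ at $x$.
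The two spins are independent, and
\begin{equation}\label{moments}
\av{\nu_{x\alpha}}=\sigma_\alpha,\qquad
\av{\nu_{x\alpha}\nu_{x'\alpha}}\le\sigma_\alpha^2+\sigma_\alpha\delta_{x,x'} .
\end{equation}
Indeed, the second average equals $\sigma_\alpha$ if $x=x'$, and
$\sigma_\alpha^2-|\sum_ku_k(x)\overline{u_k(x')}|^2$ otherwise. Here and below
$k$ runs over the occupied momenta.

\begin{lemma}
For this $\Phi$,
\[
W\le T_n+T_m+V\sigma_\up\sigma_\dn\big(1+s(\sigma_\up+\sigma_\dn)\big)\,\cE(f).
\]
\end{lemma}

\begin{proof}
For any function $h$ with values in $[0,1]$,
\[
|\nabla_e(hu_k)(x)|^2
=V^{-1}\Big[|\nabla_eh(x)|^2+2h(x)h(x+e)\big(1-\cos(k\cdot e)\big)\Big],
\]
so that $\|\nabla(hu_k)\|^2\le\omega(k)+V^{-1}\|\nabla h\|^2$. For fixed $Y$,
the first sum in \eqref{W} is the expectation in $D_n$ of the one-body operator
$h_Y(-\Delta)h_Y$. Averaging over $Y$, we find that this sum equals
\begin{equation}\label{kin}
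\sum_k\big\langle\|\nabla(h_Yu_k)\|^2\big\rangle
\le T_n+\sigma_\up\big\langle\|\nabla h_Y\|^2\big\rangle .
\end{equation}
Since $0\le f\le1$, changing one factor of $h_Y$ at a time gives
$|\nabla_eh_Y(x)|\le\sum_y\nu_{y\dn}|\nabla_ef(x-y)|$. By \eqref{moments},
\[
\big\langle|\nabla_eh_Y(x)|^2\big\rangle
\le\sigma_\dn\sum_z|\nabla_ef(z)|^2
+\sigma_\dn^2\Big(\sum_z|\nabla_ef(z)|\Big)^2
\le\sigma_\dn(1+2s\sigma_\dn)\sum_z|\nabla_ef(z)|^2 .
\]
The last step is the Cauchy--Schwarz inequality, as $\nabla_ef$ is supported on
at most $2s$ sites. Hence \eqref{kin} is at most
$T_n+V\sigma_\up\sigma_\dn(1+2s\sigma_\dn)\|\nabla f\|^2$. The second sum in
\eqref{W} obeys the same bound with the spins exchanged, and
$\av{v_{XY}}=V\sigma_\up\sigma_\dn$. Adding the three terms proves the lemma.
\end{proof}

It remains to see how large the surplus $K$ must be.

\begin{lemma}
The number $|G|$ of marked pairs has mean $V\sigma_\up\sigma_\dn b$ and variance
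at most $2V(b+b^2)$.
\end{lemma}

\begin{proof}
Given $(X,Y)$, the number $|G|$ is a sum of independent Bernoulli variables. Its
conditional mean is $Z=\sum_{x,y}q(x-y)\nu_{x\up}\nu_{y\dn}$, and its
conditional second moment is at most $Z^2+Z$. By \eqref{moments} and
$q,\sigma_\alpha\le1$, we have $\av Z=V\sigma_\up\sigma_\dn b\le Vb$ and
\begin{align*}
\av{Z^2}&\le\sum_{x,x',y,y'}q(x-y)\,q(x'-y')\,
(\sigma_\up^2+\sigma_\up\delta_{x,x'})(\sigma_\dn^2+\sigma_\dn\delta_{y,y'})\\
&\le\av Z^2+V(2b^2+b).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose that $\rho s\le1/4$; this will be checked when $f$ is chosen. Take
\[
K=\lfloor\kappa V\rfloor,\qquad \kappa=2\rho^2b\le\rho/2 .
\]
As $L\to\infty$, $\sigma_\alpha$ tends to $\bar\rho_\alpha=\rho_\alpha+\kappa$.
We have $\bar\rho_\up+\bar\rho_\dn\le2\rho$, and therefore
$\bar\rho_\up\bar\rho_\dn\le\rho^2$.

If $s=0$, then $K=0$ and no pair is ever marked. If $s\ge1$, then $\rho\le1/4$,
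so $n,m\le V$ for large $L$ and the determinants exist. In this case $\kappa>0$,
while the mean of $|G|/V$ tends to $\bar\rho_\up\bar\rho_\dn b\le\kappa/2$ and
its variance tends to zero, by Lemma 3. By Chebyshev's inequality,
$P(|G|\le K)\to1$. In either case, \eqref{bc} and Lemmas 1 and 2 give
\[
\limsup_{L\to\infty}\frac{E_0(N,M,\Lambda)}V
\le e_0(\bar\rho_\up,\bar\rho_\dn)+\bar\rho_\up\bar\rho_\dn(1+2\rho s)\,\cE(f).
\]
By \eqref{free}, the surplus raises $e_0$ by at most $C\rho^{2/3}\kappa$. Also
$\bar\rho_\up\bar\rho_\dn=\rho_\up\rho_\dn+\kappa(\rho+\kappa)
\le\rho_\up\rho_\dn+3\rho^3s$. Thus
\begin{equation}\label{general}
\limsup_{L\to\infty}\frac{E_0(N,M,\Lambda)}V
\le e_0(\rho_\up,\rho_\dn)+\big(\rho_\up\rho_\dn+5\rho^3s\big)\cE(f)
+C\rho^{8/3}b .
\end{equation}

Now let $f=\min\{1,\varphi/(1-\eta)\}$ with $0<\eta\le\frac12$. We check in the
Appendix that this $f$ is admissible and that, for every $U\in(0,\infty]$,
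\begin{equation}\label{fbounds}
\cE(f)\le\frac{8\pi a}{(1-\eta)^2},\qquad b\le C\frac{a^3}{\eta^2},\qquad
s\le C\frac{a^3}{\eta^3}.
\end{equation}
Put $\lambda=\rho^{1/3}a$ and choose $\eta=\lambda^{2/3}$. Then
$\rho s\le C\lambda$, so the conditions $\eta\le\frac12$ and $\rho s\le\frac14$
hold for small $\rho a^3$. The right side of \eqref{general} exceeds
$e_0(\rho_\up,\rho_\dn)+8\pi a\rho_\up\rho_\dn$ by at most
\[
Ca\rho^2\Big(\eta+\frac{\lambda^3}{\eta^3}+\frac{\lambda^2}{\eta^2}\Big)
\le Ca\rho^2\lambda^{2/3}.\qedhere
\]
\end{proof}

\appendix
\section{Proof of \eqref{fbounds}}

The number $6g(x)$ is the expected number of visits to $x$ of a simple random
walk started at $0$. In particular $0\le g(x)=g(-x)\le g(0)$. It is classical
that $|x|\,g(x)\to1/(4\pi)$ as $|x|\to\infty$; see [LL, Theorem 4.3.1] or [MS].
Hence, for a universal constant $C_0$,
\begin{equation}\label{decay}
0\le1-\varphi(x)\le\frac{C_0\,a}{1+|x|}.
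\end{equation}
Moreover $\varphi\ge\varphi(0)=1-8\pi a\gamma=(1+\gamma U)^{-1}\ge0$. So $f$ is
even, $0\le\varphi\le f\le1$, and $f(0)=0$ if $U=\infty$.

By Plancherel's identity, $\|\nabla g\|^2=g(0)=2\gamma$. Since
$U\varphi(0)^2=8\pi a\,\varphi(0)$, also for $U=\infty$,
\[
\cE(\varphi)=(8\pi a)^2\gamma+8\pi a(1-8\pi a\gamma)=8\pi a .
\]
Taking the minimum with $1$ increases neither the absolute differences of a
nonnegative function nor its value at $0$. This proves the bound on $\cE(f)$.

Finally, $f(x)\ne1$ only if $1-\varphi(x)>\eta$. By \eqref{decay} this requires
$1+|x|<R$, where $R=C_0a/\eta$. There is no such site if $R\le1$, and there are
at most $8R^3$ otherwise. This bounds $s$. Since $q\le2(1-f)\le2(1-\varphi)$,
\[
b\le\sum_{x:\,1+|x|<R}\frac{2C_0\,a}{1+|x|}\le CaR^2 ,
\]
which completes the proof of \eqref{fbounds}.

\end{document}
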